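\documentclass{amsart}
\usepackage{amssymb,tikz}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\str}{\mathcal{S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lbl}{\operatorname{lbl}}

\begin{document}
\title{A state sum for virtual knots and strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turaev showed that the skein algebra of virtual knots is a polynomial algebra on
the non-trivial homotopy classes of virtual strings. We give a short
self-contained proof, in which his isomorphism and its inverse are two
specializations of one state sum.
\end{abstract}
\maketitle

\centerline{\bf Contents}
\medskip

\noindent{\bf 1. Introduction}

\noindent{\bf 2. Strings, knots, and skein algebras}

\noindent{\bf 3. The state sum}

\noindent{\bf 4. Proof of Theorem \ref{th:main}}

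\section{Introduction}

A virtual string is a finite family of arrows attached to an oriented circle. It
records the double points of a closed curve on a surface. If the arrows carry
signs, then it also records which branch passes over, and so presents a virtual
knot \cite{Ka}, \cite{GPV}. Turaev \cite{Tu2} introduced a skein algebra of
virtual knots over $\QQ[z]$, in which changing the sign of an arrow costs $z$
times a product of two smaller knots. At $z=0$ the signs play no role, and one is
left with a polynomial algebra generated by homotopy classes of strings. Turaev's
theorem provides an explicit isomorphism $\nabla$ from the skein algebra onto
this polynomial algebra over $\QQ[z]$.

The proof in \cite[Section 10]{Tu2} is the only one known to us. It builds
$\nabla$ from the iterates of a comultiplication, builds a map $\zeta$ in the
opposite direction from a function $\eta$ on oriented trees, and compares
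$\zeta\nabla$ with the identity by means of a filtration. The existence of the
comultiplication, the multiplicativity of $\nabla$, and the homotopy invariance of
$\zeta$ are obtained from the theory of knots in thickened surfaces
\cite[Theorem 9.2, Lemmas 13.4 and 15.1.1]{Tu1}.

We replace these constructions with a single one by letting the skein parameter
vary on both sides. Let $\E_u$ be the skein algebra with parameter $u$. We write
down a state sum $\Phi_{u,v}:\E_u\to\E_v$ whose weights count colorings, and we
check directly on arrow diagrams that it is well defined and that
$$\Phi_{v,w}\,\Phi_{u,v}=\Phi_{u,w},\qquad \Phi_{u,u}=\id .$$
Then $\Phi_{z,0}$ is Turaev's $\nabla$, and $\Phi_{0,z}$ is its inverse. The proof
needs no comultiplication, surfaces, or filtration, and it quotes no earlier
results. It comes down to three facts about ordered sets: two colors $p,q$
satisfy exactly one of $p<q$, $q<p$, $p=q$; this remains true when both are less
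than a third color; and a lexicographic product of two chains is a chain.

Several ingredients have predecessors. Sums over sets of unlinked arrows are due
to Turaev \cite{Tu1}, \cite{Tu2}, and the terms ``cut'' and ``face'' are taken
from \cite{Tu3}. Labelings of this kind go back to Jaeger's composition product
\cite{Ja}. Jaeger also found a formula for $\eta$, reproduced in
\cite[Section 10.2]{Tu2}; the way it is verified there, by splitting sets of
monotone maps, is the model for our identities \eqref{w1} and \eqref{w2}. Our
weights are homogeneous forms of Stanley's strict order polynomials \cite{St}.
For the relation of these polynomials to formal flows and to contraction of
trees and posets, see \cite{WZ}, \cite{Fo}. The idea of treating the number of
colors as a variable is familiar from convolution powers in Hopf algebras
\cite{Pa}. What we add is the two-parameter state sum, which makes one local
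verification serve for both directions of the isomorphism.

\section{Strings, knots, and skein algebras}

\subsection{Definitions}\label{s:def}
We follow the conventions of \cite{Tu2}. A {\it string} consists of an oriented
circle $S$ and finitely many disjoint ordered pairs of distinct points of $S$,
called {\it arrows}. An {\it arrow diagram} is a string with a sign $\pm$ on every
arrow. Both are considered up to orientation-preserving homeomorphisms of $S$.
The diagram without arrows is denoted $O$.

We draw $S$ as the counterclockwise boundary of a round disc, and an arrow
$e=(a,b)$ as the straight segment from $a$ to $b$. The positive arc $ab\subset S$
from $a$ to $b$ then lies to the right of $e$. Two arrows are {\it linked} if they
cross.

There are three moves on arrow diagrams. Each of them takes place on one, two, or
three disjoint {\it short arcs} of $S$, which contain no endpoints of the arrows
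not involved in the move.

\begin{enumerate}
\item[(a)] Given a short arc $ab$, add the arrow $(a,b)$ with either sign.
\item[(b)] Given a short arc with ends $a,a'$ and a short arc with ends $b,b'$
(in any order), add the arrows $(a,b)$, $(b',a')$ with opposite signs.
\item[(c)] Given short arcs $aa^+$, $bb^+$, $cc^+$, replace the arrows $(a^+,b)$,
$(b^+,c)$, $(c^+,a)$ by $(a,b^+)$, $(b,c^+)$, $(c,a^+)$. In both triples the signs
are $+,+,-$.
\end{enumerate}

A {\it virtual knot} is a class of arrow diagrams modulo these moves. The same
moves, with the signs ignored, generate {\it homotopy} of strings. Let $\str_0$ be
the set of homotopy classes of strings other than the class of the string without
arrows.

A {\it curl} is an arrow whose endpoints are adjacent on $S$. Deleting a curl
$(a,b)$ does not change the virtual knot. If the arc $ab$ is short, this is the
move (a). If $ba$ is short, use (a) to add inside $ba$ an arrow of the opposite
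sign, and then delete both arrows by (b).

\subsection{Skein algebras}
Let $R$ be a commutative $\QQ$-algebra with unit and let $u\in R$. For a positive
arrow $e$ of a diagram $D$, let $D^-$ be $D$ with the sign of $e$ reversed. Let
$D'$ and $D''$ be the diagrams formed by the arrows lying strictly to the right
and strictly to the left of $e$, respectively. The {\it skein algebra} $\E_u$ is
the commutative unital $R$-algebra generated by the virtual knots $[D]$ subject
to the relations
\begin{equation}\label{skein}
[O]=0,\qquad [D]-[D^-]=u\,[D']\,[D''].
\end{equation}

For $u=0$ the second relation says that the signs may be changed at will. Every
move on strings becomes a move on diagrams for a suitable choice of signs. Hence
$\E_0$ is the polynomial algebra $R[\str_0]$. Here $[D]$ corresponds to
$\langle\alpha\rangle$, where $\alpha$ is the string underlying $D$ and
$\langle\alpha\rangle$ is its class in $\str_0$, or $0$ if $\alpha$ is
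homotopically trivial.

\subsection{Turaev's theorem}
The endpoints of a diagram $D$ divide $S$ into {\it edges}. Let $a_-$ and $a_+$ be
the edges entering and leaving an endpoint $a$. An {\it $n$-labeling} is a map
$f$ from the edges to $\{1,\dots,n\}$ such that each arrow $e=(a,b)$ is of one of
two kinds:
\begin{enumerate}
\item[(i)] $f(a_-)=f(a_+)$ and $f(b_-)=f(b_+)$;
\item[(ii)] $f(a_+)=f(b_-)$, $f(a_-)=f(b_+)$, and $f(a_-)-f(a_+)$ is non-zero and
has the sign of $e$.
\end{enumerate}
The arrows of the second kind are {\it cutting}; let $|f|_-$ be the number of
negative ones. Let $\lbl_n(D)$ be the set of surjective $n$-labelings which have
exactly $n-1$ cutting arrows, no two of them linked. Finally, let
$\underline D_{f,i}$ be the string formed by the arrows whose four adjacent edges
are labeled $i$.

\begin{theor}[{Turaev \cite[Theorem 9.3.1]{Tu2}}]\label{th:tur}
For $R=\QQ[z]$, there is an $R$-algebra isomorphism $\nabla:\E_z\to R[\str_0]$
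such that for every arrow diagram $D$,
\begin{equation}\label{nabla}
\nabla([D])=\sum_{n\geq 1}\ \sum_{f\in\lbl_n(D)}
\frac{(-1)^{|f|_-}z^{n-1}}{n!}\prod_{i=1}^n\langle\underline D_{f,i}\rangle .
\end{equation}
\end{theor}

We shall obtain this as a special case of Theorem \ref{th:main}.

\section{The state sum}

\subsection{Cuts and colorings}
A {\it cut} of a diagram $D$ is a set $F$ of pairwise unlinked arrows, possibly
empty. Let $\varepsilon(F)=\pm1$ be the product of their signs. These arrows divide
the disc into $\#F+1$ convex {\it faces}. For a face $X$, let $D_X$ be the diagram
on $S$ formed by the arrows of $D$ that lie in $X$ and do not belong to $F$. The
arrows crossing $F$ appear in none of the $D_X$.

An {\it $n$-coloring} of $F$ assigns a color in $\{1,\dots,n\}$ to each face so
that
\begin{center}
{\it the larger color is on the left of each positive arrow of $F$,\\
and on the right of each negative arrow of $F$.}
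\end{center}
In particular, the colors on the two sides of an arrow of $F$ are distinct. Let
$\Omega_F(n)$ be the number of $n$-colorings, and let $c_m(F)$ be the number of
$m$-colorings using all $m$ colors. Sorting the colorings by the set of colors
used, we get $\Omega_F(n)=\sum_m c_m(F)\binom nm$.

\subsection{Weights}
The {\it weight} of a cut $F$ with $k$ arrows is the polynomial
$$W_F(x,y)=\sum_{m=1}^{k+1}\frac{c_m(F)}{m!}\;y^{k+1-m}\prod_{j=1}^{m-1}(x-jy)
\ \in\QQ[x,y].$$
It is homogeneous of degree $k$, and for all $n\geq1$,
\begin{equation}\label{count}
W_F(n,1)=\Omega_F(n)/n .
\end{equation}
Two homogeneous polynomials of the same degree that agree at all points $(n,1)$
are equal. Thus identities between weights can be proven by counting colorings.
Note that $W_\emptyset=1$, and that $c_1(F)=0$ for $k\geq1$. Therefore
\begin{equation}\label{special}
W_F(x,x)=0\ \text{ for } k\geq 1,\qquad
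W_F(x,0)=\frac{c_{k+1}(F)}{(k+1)!}\,x^k .
\end{equation}
For example, a cut with one arrow has $\binom n2$ colorings and weight $(x-y)/2$.

\subsection{The homomorphisms $\Phi_{u,v}$}

\begin{theor}\label{th:main}
Let $R$ be a commutative $\QQ$-algebra with unit. For any $u,v\in R$, the formula
\begin{equation}\label{phi}
\Phi_{u,v}([D])=\sum_F\varepsilon(F)\,W_F(u,v)\prod_X[D_X],
\end{equation}
where $F$ runs over the cuts of $D$ and $X$ over the faces of $F$, defines an
$R$-algebra homomorphism $\Phi_{u,v}:\E_u\to\E_v$. We have $\Phi_{u,u}=\id$ and
$\Phi_{v,w}\Phi_{u,v}=\Phi_{u,w}$ for all $u,v,w\in R$. In particular,
$\Phi_{u,v}$ is an isomorphism with inverse $\Phi_{v,u}$.
\end{theor}

The proof occupies Section \ref{s:proof}.

\begin{proof}[Deduction of Theorem \ref{th:tur}]
It suffices to check that $\Phi_{z,0}:\E_z\to\E_0=R[\str_0]$ satisfies
\eqref{nabla}. Let $F$ be a cut with $n-1$ arrows, and consider the labelings whose
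set of cutting arrows is $F$. The equalities in (i) and (ii) say that the label is
constant on the edges bordering each face of $F$. Since $a_-$ is on the left of
$(a,b)$ and $a_+$ is on the right, the sign condition in (ii) says that these
labels form a coloring. So $F$ accounts for exactly $c_n(F)$ elements $f$ of
$\lbl_n(D)$. Each of them colors the $n$ faces bijectively, so that the strings
$\underline D_{f,i}$ are those underlying the $D_X$. Also
$(-1)^{|f|_-}=\varepsilon(F)$. By \eqref{special}, the sum of the corresponding
terms of \eqref{nabla} is the term of $F$ in \eqref{phi}.
\end{proof}

\subsection{Remarks}
The following comparisons with \cite{Tu2} are not used in the proof.

1. If $D$ is a string $\alpha$ with all signs $+$, then Theorem \ref{th:main} gives
$$\nabla^{-1}(\langle\alpha\rangle)=\sum_F z^{\#F}
\Big(\sum_{m\geq1}\frac{(-1)^{m-1}}{m}\,c_m(F)\Big)\prod_X[D_X].$$
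The inner sum is Jaeger's expression for $\eta$ on the tree dual to $F$. Thus
$\Phi_{0,z}$ is the map $\zeta$ of \cite[Section 10.3]{Tu2}. It is shown there that
$\zeta\nabla-\id$ is locally nilpotent; we see that it is zero.

2. For an integer $n\geq2$, the element $n\,\Phi_{nz,z}([D])$ is obtained by applying
Turaev's iterated comultiplication $\E_z\to\E_z^{\otimes n}$ to $[D]$ and multiplying
the $n$ factors. Formula \eqref{phi} interpolates these elements.

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

\subsection{Grouping the terms}
Fix $u,v$ and let $\Phi(D)\in\E_v$ be the right-hand side of \eqref{phi}. Clearly
$\Phi(O)=0$. To see that $\Phi_{u,v}$ is well defined, we must check that $\Phi$
respects the second relation in \eqref{skein} and the three moves.

In each case we compare two diagrams. Call the arrows involved in the relation or
the move {\it local}; the other arrows are common to both diagrams. Every cut is
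uniquely a union $G\cup H$, where $G$ consists of non-local arrows and $H$ of local
ones. We fix $G$, compare the sums over $H$, and call the term of $G\cup H$ in
\eqref{phi} the {\it $H$-term}. A local arrow crossing $G$ can be ignored, since it
belongs neither to $H$ nor to the diagram of a face. Each short arc borders a single
face of $G$. A local arrow joining two short arcs crosses $G$ if and only if these
arcs border different faces.

\subsection{The skein relation}
The only local arrow is $e$. If it crosses $G$, then $G$ contributes nothing to
$\Phi(D)-\Phi(D^-)$. The remaining $G$ are exactly the unions of a cut $G'$ of $D'$
and a cut $G''$ of $D''$. For such $G$, set $M=\varepsilon(G)\prod_X[D_X]$, where $X$
runs over the faces of $G\cup\{e\}$. Let $W^+$ and $W^-$ be the weights of
$G\cup\{e\}$ in $D$ and $D^-$.

Apply the skein relation of $\E_v$ in the face of $G$ containing $e$. It shows that
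the $\emptyset$-terms contribute $v\,W_G(u,v)M$ to $\Phi(D)-\Phi(D^-)$. The
$\{e\}$-terms contribute $(W^++W^-)(u,v)\,M$. On the other hand, the pair $G',G''$
contributes $(W_{G'}W_{G''})(u,v)\,M$ to $\Phi(D')\Phi(D'')$. So the equality
$\Phi(D)-\Phi(D^-)=u\,\Phi(D')\Phi(D'')$ follows from
\begin{equation}\label{w1}
y\,W_G+W^++W^-=x\,W_{G'}W_{G''}.
\end{equation}
Both sides are homogeneous of degree $\#G+1$. By \eqref{count}, we need
$\Omega_G+\Omega^++\Omega^-=\Omega_{G'}\Omega_{G''}$, where $\Omega^\pm$ count the
colorings of $G\cup\{e\}$ in $D$ and $D^-$. A pair of colorings of $G'$ and $G''$
gives colors to all faces of $G\cup\{e\}$. The two colors adjacent to $e$ are equal,
or the left one is larger, or the right one is larger. These three cases give the
three summands.

\subsection{The moves {\rm(a)} and {\rm(b)}}
Let $e$ be added by (a). The $\emptyset$-term is unchanged, since the diagram of one
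face undergoes the move (a). The $\{e\}$-term is zero, since the face to the right of
$e$ gives the factor $[O]$.

Let $e,e'$ be added by (b). We may assume that both short arcs border the same face
$X$ of $G$. The $\emptyset$-term is unchanged, since $D_X$ undergoes the move (b). If
$e,e'$ are unlinked, there is an $\{e,e'\}$-term; it is zero, since the face between
$e$ and $e'$ gives the factor $[O]$.

It remains to compare the $\{e\}$-term with the $\{e'\}$-term. Slide $e$ onto $e'$
along the short arcs. This matches the faces of $G\cup\{e\}$ with those of
$G\cup\{e'\}$. The diagrams of matching faces agree up to a curl, because the unused
local arrow either crosses the cut or is a curl in its face. The arrows $e,e'$ have
opposite directions and opposite signs, so they impose the same condition on the
colors. Thus the two cuts have equal weights and opposite values of $\varepsilon$,
and the two terms cancel.

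\subsection{The move {\rm(c)}}
If the three short arcs do not all border the same face of $G$, then at most one local
arrow avoids $G$. The move only slides its endpoints along the short arcs, and no term
changes. Assume from now on that all three short arcs border a face $X$ of $G$.

The complement of the short arcs in $S$ consists of three arcs $A,B,C$. In both
diagrams, let $e_A$ be the local arrow joining the two short arcs adjacent to $A$,
and define $e_B,e_C$ likewise. Choose the names so that $e_C$ is the negative arrow.
In one of the diagrams, call it $D$, the arrows $e_A,e_B,e_C$ join the ends of
$A,B,C$, respectively, and are pairwise unlinked. In the other one, $\widetilde D$,
they are pairwise linked.

If the short arcs come in the cyclic order $aa^+,bb^+,cc^+$, then $D$ is the diagram
before the move, and in both diagrams $A,B,C$ lie to the right of $e_A,e_B,e_C$,
respectively; see Figure \ref{fig}. For the other cyclic order, $D$ is the diagram
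after the move and ``right'' becomes ``left''. We treat the first case. The second
differs only in that all inequalities in the table below are reversed.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.45,>=stealth]
\foreach \s in {0,3.6}{
\begin{scope}[xshift=\s cm]
\draw (0,0) circle (1);
\foreach \t in {78,198,318}{\draw[line width=2pt] (\t:1) arc (\t:\t+24:1);}
\node at (150:1.2) {$A$};\node at (270:1.2) {$B$};\node at (30:1.2) {$C$};
\end{scope}}
\draw[->] (102:1)--(198:1);\draw[->] (222:1)--(318:1);\draw[->] (342:1)--(78:1);
\node at (150:.45) {$e_A$};\node at (270:.5) {$e_B$};\node at (30:.45) {$e_C$};
\node at (-1.35,-.9) {$D$};
\begin{scope}[xshift=3.6cm]
\draw[->] (78:1)--(222:1);\draw[->] (198:1)--(342:1);\draw[->] (318:1)--(102:1);
\node at (150:.53) {$e_A$};\node at (270:.5) {$e_B$};\node at (30:.53) {$e_C$};
\node at (1.35,-.9) {$\widetilde D$};
\end{scope}
\end{tikzpicture}
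\caption{The move (c). The short arcs are thick.}\label{fig}
\end{figure}

Let $[A]\in\E_v$ be the class of the diagram formed by the non-local arrows of $D_X$
with both endpoints on $A$. Define $[B]$, $[C]$, and $[AB]$ similarly, using $B$, $C$,
and $A\cup B$. Set $P=[A][B][C]$. Write $W_C$, $W_{AB}$, etc.\ for the weights of
$G\cup\{e_C\}$, $G\cup\{e_A,e_B\}$, etc. When $H$ has at most one element, the weight of
$G\cup H$ is the same in $D$ and $\widetilde D$. We compute the contributions to
$\Phi(D)-\Phi(\widetilde D)$, evaluating all weights at $(u,v)$ and omitting the common
factor $\varepsilon(G)\prod_Y[D_Y]$, where $Y$ runs over the faces of $G$ other than
$X$.

{\it No local arrow is cut.} The two terms agree, by the move (c) in $X$.

{\it One local arrow is cut.} In $\widetilde D$ the other two local arrows cross the
cut and disappear. In $D$ they survive in one face, where they are placed as in the move
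(b). If $H=\{e_A\}$ or $\{e_B\}$, they have opposite signs, so the two terms agree. If
$H=\{e_C\}$, they are both positive, and we apply the skein relation to $e_A$. With its
sign reversed, $e_A$ cancels $e_B$ by (b). In the product term, $e_B$ is a curl. So this
face gives $[AB]+v[A][B]$ in $D$, against $[AB]$ in $\widetilde D$. As $e_C$ is negative,
the contribution is $-v\,W_C\,P$.

{\it Two local arrows are cut.} This happens only in $D$. The third local arrow is a
curl in its face, so the contribution is $(W_{AB}-W_{AC}-W_{BC})\,P$.

{\it Three local arrows are cut.} This happens only in $D$. The central face gives the
factor $[O]=0$.

It remains to prove that
\begin{equation}\label{w2}
W_{AB}=W_{AC}+W_{BC}+y\,W_C .
\end{equation}
Both sides are homogeneous of degree $\#G+2$, so we need
$\Omega_{AB}=\Omega_{AC}+\Omega_{BC}+\Omega_C$. A coloring of any of these four cuts of
$D$ is given by the colors of the faces $Y\neq X$ of $G$ and the colors $p,q,r$ of the
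three parts of $X$ cut off by $e_A,e_B,e_C$, respectively. Every arrow of $G$ bordering
$X$ borders one of these parts, so $G$ imposes the same conditions in all four cases.
The remaining conditions are as follows.
$$\begin{array}{c|c|c|c}
\{e_A,e_B\}&\{e_A,e_C\}&\{e_B,e_C\}&\{e_C\}\\ \hline
p<r,\ \ q<r& p<q<r& q<p<r& p=q<r
\end{array}$$
The first condition holds if and only if one of the other three does, and these three
exclude each other. This proves \eqref{w2}. Hence $\Phi_{u,v}$ is well defined.

\subsection{The composition law}
The equality $\Phi_{u,u}=\id$ follows from \eqref{special}. To compute
$\Phi_{v,w}\Phi_{u,v}([D])$, we choose a cut $G$ of $D$ and then a cut $F_X$ of $D_X$
for every face $X$ of $G$. This is the same as choosing a cut $F=G\cup\bigcup_XF_X$ of
$D$ together with a subset $G\subset F$. The signs multiply to $\varepsilon(F)$, and the
resulting diagrams are those of the faces of $F$. It is therefore enough to show that for
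every cut $F$,
\begin{equation}\label{w3}
\sum_{G\subset F}W_G(x,y)\prod_XW_{F_X}(y,t)=W_F(x,t)\quad\text{in }\QQ[x,y,t].
\end{equation}
Both sides are homogeneous of degree $\#F$, so it suffices to compare them at the points
$(x,y,t)=(mn,n,1)$ with integers $m,n\geq1$. We have
$W_G(mn,n)=n^{\#G}\,\Omega_G(m)/m$, and $G$ has $\#G+1$ faces. After multiplication by
$mn$, Formula \eqref{w3} thus becomes
$$\sum_{G\subset F}\Omega_G(m)\prod_X\Omega_{F_X}(n)=\Omega_F(mn).$$
Take for the $mn$ colors the pairs $(i,j)\in\{1,\dots,m\}\times\{1,\dots,n\}$, ordered
lexicographically. Given a coloring of $F$, let $G$ be the set of arrows of $F$ across
which $i$ changes. Then $i$ is an $m$-coloring of $G$, and inside each face $X$ of $G$
the coordinate $j$ is an $n$-coloring of $F_X$. Conversely, any such data assemble into a
unique coloring of $F$. This proves \eqref{w3} and completes the proof of Theorem
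\ref{th:main}. \qed

\end{document}
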